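\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{On the K\"ahler Forms That Detect Meromorphic Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shafikov proved that if the second homology of a Stein manifold $X$ is free
modulo torsion, then a compact sublevel set $\{h\le0\}$ of a local strictly
plurisubharmonic function is meromorphically convex as soon as $dd^ch$ extends
to a K\"ahler form on $X$. We show that this topological condition is also
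necessary. Every Stein manifold that violates it contains a strictly
pseudoconvex ball and a Lagrangian torus which satisfy the K\"ahler condition
and are not meromorphically convex. This follows from a dichotomy for each
K\"ahler form on a Stein or projective manifold. If the form vanishes on the
homology classes annihilated by all line bundles, then all its closed isotropic
submanifolds are meromorphically convex. Otherwise each of them, of dimension
at least two, is Hamiltonian isotopic to one that is not, and in the projective
case to one that meets every hypersurface. We also prove that on any Stein
manifold the K\"ahler condition is equivalent to meromorphic convexity in all
relatively compact Stein neighbourhoods.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a connected Stein or projective manifold of dimension $n$. A
\emph{hypersurface} is a nonempty closed analytic subset of pure codimension
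one. The \emph{meromorphically convex hull} $\widehat Q_{\mathcal M(X)}$ of a
compact set $Q\subset X$ consists of the points that lie on no hypersurface
disjoint from $Q$, and $Q$ is \emph{meromorphically convex} if it equals this
hull.

We consider compact sets of two kinds. The first are the compact sets
$K=\{h\le0\}$, where $h$ is a smooth strictly plurisubharmonic function on an
open subset of $X$. An \emph{extension} of $dd^ch$ is a form on $X$ that equals
$dd^ch$ near $K$. We call $K$ a \emph{ball} if $h$ has exactly one critical
point in $K$ and this point is a nondegenerate negative minimum. Then $K$ is a
strictly pseudoconvex domain diffeomorphic to the closed ball in $\R^{2n}$. The
second kind are totally real submanifolds $M$. All submanifolds denoted by $M$
or $\Lambda$ are smooth, compact and without boundary.

In $\C^n$, convexity of $K$ is equivalent to the existence of a K\"ahler
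extension of $dd^ch$ (Nemirovski~\cite{Nem}), and convexity of $M$ is equivalent
to its isotropy for some K\"ahler form (Duval--Sibony~\cite{DS}).
Boudreaux, Gupta and Shafikov~\cite{BGS} and Guedj~\cite{Gu} carried these
results over to $X$. In their theorems the form must be a \emph{Hodge form},
that is, a K\"ahler form with integer periods. Cieliebak and
Eliashberg~\cite[Criteria 1.6 and 1.8(a)]{CE} formulated both criteria on Stein
manifolds without this requirement. Shafikov~\cite[Thm 1]{Sh} recently proved
the first of them under the assumption
\begin{equation}\label{e.h2}
H_2(X,\Z)\cong\mathcal F\oplus\mathcal T,\qquad
\mathcal F\ \text{free},\quad \mathcal T\ \text{torsion}.
\end{equation}
He also constructed a Stein manifold of dimension $6$ with $H_2\cong\Q$ on which
both criteria fail, because of an isotropic $2$-torus and a neighbourhood of
it~\cite[Thm 2]{Sh}, and he sketched a similar example of dimension~$3$. Our
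first result determines all the Stein manifolds on which the criteria hold.

\begin{thm}\label{t.main}
For a Stein manifold $X$ the following are equivalent.
\begin{enumerate}
\item[(a)] $H_2(X,\Z)$ has a decomposition~\eqref{e.h2}.
\item[(b)] Every $K=\{h\le0\}$ for which $dd^ch$ has a K\"ahler extension is
meromorphically convex (equivalently, $dd^ch$ has a Hodge extension).
\item[(c)] Statement (b) holds for balls.
\item[(d)] Every submanifold that is isotropic for some K\"ahler form is
meromorphically convex.
\item[(e)] Every $n$-torus that is Lagrangian for some K\"ahler form is
meromorphically convex.
\end{enumerate}
\end{thm}

The implication (a)$\Rightarrow$(b) is Shafikov's theorem, and
(a)$\Rightarrow$(d) is a variant of it. The main point is the converse, which
needs a construction that works on a manifold about which nothing is known
except its homology.

In fact the question can be decided for each K\"ahler form separately. Put
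\[
\cN(X)=\{\sigma\in H_2(X,\Z):\ \langle c_1(L),\sigma\rangle=0
\ \text{for every holomorphic line bundle $L$ on $X$}\}.
\]
This group contains the torsion. For Stein $X$ it is the common kernel of all
homomorphisms $H_2(X,\Z)\to\Z$. By a Hamiltonian diffeomorphism we mean the
time-one map of a compactly supported time-dependent Hamiltonian.

\begin{thm}\label{t.dich}
Let $\omega$ be a K\"ahler form on a Stein or projective manifold $X$.
\begin{enumerate}
\item[(A)] Suppose that the periods of $\omega$ vanish on $\cN(X)$. Then every
$\omega$-isotropic submanifold is meromorphically convex. So is every
$K=\{h\le0\}$ for which $dd^ch$ has a K\"ahler extension cohomologous to
$\omega$.
\item[(B)] Suppose that $\omega$ has a nonzero period on $\cN(X)$. Then:
\begin{enumerate}
\item[(i)] For every $\omega$-isotropic submanifold $M$ with $\dim M\ge2$ there
is a Hamiltonian diffeomorphism $\phi$ such that $\phi(M)$ is not
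meromorphically convex. More precisely, $\phi(M)$ contains a smooth closed
$2$-disc $B$ such that $\partial B$ bounds a compact immersed complex curve
lying in $\widehat B_{\mathcal M(X)}$.
\item[(ii)] There is a ball $K=\{h\le0\}$ which is not meromorphically convex,
although $dd^ch$ has a K\"ahler extension cohomologous to $\omega$.
\item[(iii)] If $X$ is projective, then $B$ and $K$ can be chosen to meet every
hypersurface of $X$.
\end{enumerate}
\end{enumerate}
\end{thm}

The bound $\dim M\ge2$ is sharp: a real curve is isotropic for every Hodge form,
and so it is meromorphically convex. Since Hodge forms vanish on $\cN(X)$,
part~(A) gives criteria that need no assumption on the topology.

\begin{cor}\label{c.crit}
On any Stein manifold $X$, a set $K=\{h\le0\}$ is meromorphically convex if and
only if $dd^ch$ has a K\"ahler extension whose periods vanish on $\cN(X)$. A
totally real submanifold is meromorphically convex if and only if it is
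isotropic for a K\"ahler form whose periods vanish on $\cN(X)$.
\end{cor}

\begin{cor}\label{c.proj}
On a projective manifold $X$, each of the statements (b)--(e) of
Theorem~\ref{t.main} holds if and only if the Picard number of $X$ equals
$h^{1,1}(X)$. Every K\"ahler form whose class is not a real combination of
divisor classes has a Lagrangian torus that meets every hypersurface of $X$.
\end{cor}

Our last theorem says what the K\"ahler condition alone means when
\eqref{e.h2} is not assumed. In this form the two criteria of~\cite{CE} are true
on every Stein manifold.

\begin{thm}\label{t.loc}
Let $X$ be a Stein manifold, and let $Q$ be either a set $K=\{h\le0\}$ or a
totally real submanifold $M$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a K\"ahler form on $X$ that extends $dd^ch$, respectively,
for which $M$ is isotropic.
\item[(b)] $Q$ is meromorphically convex in every Stein open set $Y$ with
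$Q\subset Y\Subset X$.
\end{enumerate}
\end{thm}

Part (A) of Theorem~\ref{t.dich} is proved by the rational approximation method
of~\cite{Sh}, with the splitting~\eqref{e.h2} replaced by a duality argument.
Part (B) starts from a class $\sigma$ with $\langle\omega,\sigma\rangle>0$ and
has three steps.

\medskip
1. We represent $\sigma$ by a closed surface which is holomorphic outside one
disc. The holomorphic part can be given area exactly
$\langle\omega,\sigma\rangle$, and then the disc has area zero.

2. A small disc in $M$ also has area zero. A Hamiltonian isotopy carries its
boundary to the boundary of the first disc, in such a way that the two discs
become homotopic. Thus $\sigma$ is the difference of a complex curve and a disc
$B\subset\phi(M)$.

3. If $\sigma\in\cN(X)$, then positivity of intersections puts the curve in the
hull of $B$. For Lagrangian $M$ we thicken $B$ to a ball.
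\medskip

The obstruction in the third step is classical. It goes back to
Stolzenberg~\cite{Sto}, and it is the one used in~\cite{DG} and~\cite{Sh}. The
isotopy in the second step is the one-dimensional case of Gromov's $h$-principle
for isotropic embeddings~\cite{Gr,EM}, of which we give a direct proof. An
earlier result of the same shape as Theorem~\ref{t.main} is due to
Col\c{t}oiu~\cite{Co}: the hulls defined by hypersurfaces and by principal
hypersurfaces agree for all compact subsets of a Stein manifold exactly when
$\Hom(H_2(X,\Z),\Z)=0$. See Remark~\ref{r.co}.

\section{Background: periods, the group $\cN(X)$, known results}

\subsection{Periods and the group $\cN(X)$}\label{ssec:N}

By the universal coefficient theorem, on any manifold periods identify
$H^2(\cdot,\R)$ with $\Hom(H_2(\cdot,\Z),\R)$. As $\R$ is divisible, a
real-valued homomorphism on a subgroup of $H_2$ extends to all of $H_2$.

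Let $\cH_X\subset H^2(X,\R)$ be the group of real Chern classes of holomorphic
line bundles. Its elements have integer periods and are represented by closed
real $(1,1)$-forms. If $X$ is Stein, then $\operatorname{Pic}(X)\cong H^2(X,\Z)$,
so $\cH_X=\Hom(H_2(X,\Z),\Z)$. If $X$ is projective, then $\cH_X$ consists of
the integral classes of type $(1,1)$. In both cases the Hodge forms are the
K\"ahler forms with class in $\cH_X$.

The first lemma belongs to the classical theory of countable abelian groups
(Pontryagin, Specker, K.~Stein; see \cite[\S19]{Fu}).

\begin{lemma}\label{l.free}
A Stein manifold $X$ satisfies~\eqref{e.h2} if and only if $\cN(X)$ is a torsion
group.
\end{lemma}

\begin{proof}
If \eqref{e.h2} holds, the coordinate functions of a basis of $\mathcal F$ show
that $\cN(X)=\mathcal T$. Conversely, let $\cN(X)$ be torsion. Then
$G=H_2(X,\Z)/\cN(X)$ is a countable torsion-free group whose points are
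separated by the homomorphisms $G\to\Z$. Enumerate $G$, and let $G_k$ consist of
the elements that have a nonzero multiple in the span of the first $k$ elements.
The group $G_k$ has finite rank.

Choose finitely many homomorphisms $G\to\Z$ whose common kernel in $G_k$ has the
least possible rank. This kernel is zero, since otherwise one more homomorphism
would lower its rank. So $G_k$ embeds in some $\Z^r$ and is finitely generated.
The quotient $G_{k+1}/G_k$ is finitely generated and torsion-free, hence free.
Thus every basis of $G_k$ extends to a basis of $G_{k+1}$, and $G$ is free. The
projection $H_2(X,\Z)\to G$ therefore splits, which gives~\eqref{e.h2}.
\end{proof}

\begin{lemma}\label{l.dual}
Let $\Gamma_0\subset\Gamma$ be finitely generated subgroups of $H_2(X,\Z)$, and
let $c\in H^2(X,\R)$ vanish on $\Gamma_0$ and on $\Gamma\cap\cN(X)$. Then there
are classes $e_1,\dots,e_r\in\cH_X$ vanishing on $\Gamma_0$, and real numbers
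$\lambda_j$, such that $c=\sum\lambda_je_j$ on $\Gamma$.
\end{lemma}

\begin{proof}
Let $\sigma_1,\dots,\sigma_m$ generate $\Gamma$. For $e\in H^2(X,\R)$ put
$v(e)=(\langle e,\sigma_i\rangle)_i\in\R^m$, and let $V$ be the real span of
$v(\cH_X)\subset\Z^m$. The orthogonal complement of $V$ is spanned by integer
vectors $a$. For such a vector $\sum a_i\sigma_i\in\Gamma\cap\cN(X)$, and so
$a\cdot v(c)=0$. Hence $v(c)\in V$.

The vanishing of $e$ on $\Gamma_0$ is a system of linear equations for $v(e)$
with integer coefficients. Its solutions in $V$ form a subspace $V_0$ that
contains $v(c)$ and is spanned by rational vectors. Every rational vector of $V$
has a nonzero multiple in $v(\cH_X)$. So $V_0$ is spanned by vectors $v(e_j)$
with $e_j\in\cH_X$, and these classes vanish on $\Gamma_0$.
\end{proof}

\subsection{Known results}\label{ssec:known}

We use the following two characterizations. Here $X$ is Stein or projective, and
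a disconnected Stein manifold is treated one component at a time.
\begin{enumerate}
\item[(C1)] If $dd^ch$ has a Hodge extension, then $K=\{h\le0\}$ is
meromorphically convex. For Stein $X$ the converse holds
\cite[Thms 1.1 and 1.2]{BGS}.
\item[(C2)] If a totally real submanifold is isotropic for a Hodge form, then it
is meromorphically convex. For Stein $X$ the converse holds
\cite[\S2 and Thm 5.8]{Gu}; see also \cite[Thm 3.1]{BS}.
\end{enumerate}
In the projective case these papers obtain ample hypersurfaces through the
points of the complement, so the same is true in Theorem~\ref{t.dich}(A).

The next three facts about a Stein manifold are standard; proofs are given in
\cite[Lemmas 3 and 4(a)]{Sh}. Throughout, $\Psi$ denotes a smooth strictly
plurisubharmonic exhaustion function.
\begin{enumerate}
\item[(S1)] Every real cohomology class of degree $2$ contains a K\"ahler form.
\item[(S2)] Every exact real $(1,1)$-form is $dd^c$ of a smooth real function.
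\item[(S3)] If a closed real $(1,1)$-form $w$ is positive definite on
$\{\Psi\le R\}$, then some K\"ahler form cohomologous to $w$ agrees with $w$ on
that set. (Add $dd^c(\chi\circ\Psi)$, where $\chi$ is convex, vanishes on
$(-\infty,R]$ and grows fast enough.)
\end{enumerate}
If $R$ is a regular value of $\Psi$, then $\{\Psi<R\}$ is a Stein open set with
finitely generated homology.

We also need two approximation theorems.
\begin{enumerate}
\item[(A1)] Let $E$ be a compact subset of an open Riemann surface $S'$ such that
$S'\setminus E$ has no relatively compact component. Every function continuous on
$E$ and holomorphic in its interior is a uniform limit on $E$ of holomorphic
functions on $S'$ (Bishop~\cite{Bi}).
\item[(A2)] For a totally real submanifold $\Lambda$ of a complex manifold, the
restrictions of functions holomorphic near $\Lambda$ are dense in
$C^k(\Lambda)$ for every $k$ (Range--Siu~\cite{RS}).
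\end{enumerate}

Finally, we normalize $d^cf=-\frac14\,df\circ J$. Then
$4d^c\operatorname{Re}g=d\operatorname{Im}g$ for holomorphic $g$, and at a
critical point of $f$
\begin{equation}\label{e.levi}
4\,dd^cf(\xi,J\xi)=\operatorname{Hess}f(\xi,\xi)+\operatorname{Hess}f(J\xi,J\xi).
\end{equation}

\section{Preliminary Results on K\"ahler Forms}

The following gluing argument is taken from the proof of \cite[Thm 1]{Sh}.

\begin{lemma}\label{l.ext}
Let $X$ be Stein, let $R<R_1$, and put $D=\{\Psi\le R\}$ and $X_1=\{\Psi<R_1\}$.
Let $w$ be a closed real $(1,1)$-form on $X_1$ that is positive definite on $D$,
and suppose that $[w]=c|_{X_1}$ for some $c\in H^2(X,\R)$. Then $c$ contains a
K\"ahler form that equals $w$ on $D$.
\end{lemma}

\begin{proof}
Take a $(1,1)$-form $\beta$ in $c$ by (S1), and write $w=\beta+dd^cf$ on $X_1$ by
(S2). Let $\theta\in C_c^\infty(X_1)$ equal $1$ near $D$. Now apply (S3) to
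$\beta+dd^c(\theta f)$.
\end{proof}

\begin{prop}\label{p.rat}
Let $X$ be Stein or projective, and let $\omega$ be a K\"ahler form whose periods
vanish on $\cN(X)$. Let $Q\subset X$ be a compact set with a Stein open
neighbourhood $U$ on which $\omega$ is exact. Then there are an integer $N\ge1$
and a Hodge form on $X$ that equals $N\omega$ near $Q$.

For Stein $X$ it is enough that the periods vanish on those elements of $\cN(X)$
that come from $H_2(W,\Z)$, where $W$ is some neighbourhood of the
holomorphically convex hull of $Q$.
\end{prop}

\begin{proof}
If $X$ is projective, put $D=X_1=X$. If $X$ is Stein, choose $\Psi$ negative on
$Q$ and positive outside $W$ \cite[Thm 5.1.6]{Ho}; the case $W=X$ is allowed.
Choose $\max_Q\Psi<R<R_1<0$ with $R_1$ regular, and define $D$ and $X_1$ as in
Lemma~\ref{l.ext}, so that $X_1\subset W$. Replacing $U$ by $U\cap X_1$, we may
assume that $U\subset X_1$.

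Let $\Gamma_0\subset\Gamma$ be the images of $H_2(U,\Z)$ and $H_2(X_1,\Z)$ in
$H_2(X,\Z)$. They are finitely generated, and $[\omega]$ satisfies the hypothesis
of Lemma~\ref{l.dual}. Let $e_j$ and $\lambda_j$ be as in that lemma, and let
$\alpha_j$ be a closed real $(1,1)$-form in $e_j$. Its periods on $U$ vanish, so
$\alpha_j=dd^cf_j$ on $U$ by (S2). If $\theta\in C_c^\infty(U)$ equals $1$ near
$Q$, then $\beta_j=\alpha_j-dd^c(\theta f_j)$ represents $e_j$ and vanishes near
$Q$.

The forms $\beta_j$ are now fixed and $D$ is compact. Hence for rational numbers
$q_j$ close enough to $\lambda_j$ the form
\[
w=\omega+\sum_j(q_j-\lambda_j)\beta_j
\]
is positive definite on $D$. It equals $\omega$ near $Q$, and on $X_1$ it has the
same periods as $c=\sum q_je_j$. We obtain a K\"ahler form in $c$ that equals
$\omega$ near $Q$: in the projective case it is $w$, and in the Stein case it is
given by Lemma~\ref{l.ext}. Multiply it by a common denominator $N$ of the $q_j$.
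\end{proof}

The next lemma will turn an isotropic disc into a ball. The correction of the
potential along $\Lambda$ follows an idea of Duval and Sibony~\cite{DS}.

\begin{lemma}\label{l.ball}
Let $\Lambda$ be a Lagrangian submanifold for a K\"ahler form $\omega$ on $X$,
and let $W$ be a neighbourhood of $\Lambda$. Let $x=(x_1,\dots,x_n)$ be a chart
on $\Lambda$ with range $\{|x|<4\}$. Then there is a ball $K=\{h\le0\}\subset W$
containing $\{|x|\le1\}\subset\Lambda$ such that $dd^ch$ has a K\"ahler extension
cohomologous to $\omega$.
\end{lemma}

\begin{proof}
Since $\Lambda$ is totally real, we may take $W$ to be a Stein tubular
neighbourhood of $\Lambda$. Then $\omega$ is exact on $W$, so
$\omega=dd^c\varphi$ there. The map $(x,y)\mapsto\exp_x(\sum y_jJ\partial_{x_j})$
gives smooth coordinates on a set $O=\{|x|<3,\ |y|<r_0\}\Subset W$, with
$\partial_{y_j}=J\partial_{x_j}$ along $\{y=0\}$. Fix $\theta\in C_c^\infty(O)$
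equal to $1$ near $P=\{|x|\le2,\ y=0\}$.

The restriction of $d^c\varphi$ to $\Lambda$ is closed. So there is a real
$v\in C^\infty(\Lambda)$ with $dv=4d^c\varphi|_\Lambda$ on $\{|x|\le3\}$. By (A2),
choose $g$ holomorphic near $\Lambda$ and $\varepsilon$-close to $\varphi+iv$ in
$C^3(\Lambda)$. Put $\varphi_1=\varphi-\operatorname{Re}g$. For $|x|<3$ we have
\[
\frac{\partial\varphi_1}{\partial y_j}(x,0)=-4\,d^c\varphi_1(\partial_{x_j})
=-\frac{\partial(v-\operatorname{Im}g)}{\partial x_j}(x).
\]
Therefore the function
\[
p(x,y)=\varphi_1(x,0)+\sum_jy_j\frac{\partial\varphi_1}{\partial y_j}(x,0),
\]
which is defined on all of $O$, has $C^2$-norm $O(\varepsilon)$. Fix $\varepsilon$
so small that $\omega_1=\omega-dd^c(\theta p)$ is a K\"ahler form.

Near $P$ the function $h_0=\varphi_1-p$ satisfies $dd^ch_0=\omega_1$, and $h_0$
and $dh_0$ vanish on $\{y=0\}$. So its Hessian there annihilates $T\Lambda$, and
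by~\eqref{e.levi} it is positive definite in the variables $y$. Hence there are
$r,c>0$ such that on $Y=\{|x|\le2,\ |y|\le r\}$ we have $\theta=1$, the function
$h_0$ is strictly convex in $y$, and $h_0\ge c|y|^2$. Put
\[
h=h_0+\delta(|x|^2-2),\qquad 0<2\delta<cr^2,
\]
and regard $h$ as a function on the interior of $Y$. For small $\delta$ the form
$\omega_1+\delta\,dd^c\bigl(\theta(|x|^2-2)\bigr)$ is K\"ahler, is cohomologous to
$\omega$, and equals $dd^ch$ on the interior of $Y$. Since $h>0$ on $\partial Y$,
the set $K=\{h\le0\}$ is compact. It contains $\{|x|\le1,\ y=0\}$.

Finally, $\partial h/\partial y=0$ only on $\{y=0\}$, where
$h=\delta(|x|^2-2)$. So the origin is the only critical point of $h$, and it is a
nondegenerate negative minimum.
\end{proof}

\section{Proof of Theorem~\ref{t.dich}(A) and Theorem~\ref{t.loc}}

\subsection{Proof of Theorem~\ref{t.dich}(A)}
An $\omega$-isotropic submanifold $M$ is totally real, so it has a Stein tubular
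neighbourhood. This neighbourhood retracts onto $M$, and hence $\omega$ is exact
on it. By Prop.~\ref{p.rat}, $M$ is isotropic for a Hodge form, and by (C2) it is
meromorphically convex.

Now let $K=\{h\le0\}$. The hypothesis depends only on $[\omega]$, so we may assume
that $\omega=dd^ch$ on an open set $U_1\supset K$ that is relatively compact in
the domain of $h$. For $0<\varepsilon<\min_{\partial U_1}h$ the set
$U=\{x\in U_1:h(x)<\varepsilon\}$ is Stein, because $1/(\varepsilon-h)$ is a
strictly plurisubharmonic exhaustion of it. By Prop.~\ref{p.rat}, $dd^c(Nh)$ has a
Hodge extension for some $N$. By (C1), $K=\{Nh\le0\}$ is meromorphically
convex.\qed

\medskip
Corollary~\ref{c.crit} follows from this and from the converse statements in (C1)
and (C2).

\subsection{Proof of Theorem~\ref{t.loc}}
Assume (a), and let $Q\subset Y\Subset X$. Choose a regular value $R$ of $\Psi$
with $Y\subset X'=\{\Psi<R\}$. Since $H_2(X',\Z)$ is finitely generated,
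$\cN(X')$ is torsion. By Theorem~\ref{t.dich}(A), $Q$ is meromorphically convex in
$X'$. Intersecting hypersurfaces with $Y$ gives (b).

Assume (b). Choose $\max_Q\Psi<R<R_1$ with $R_1$ regular, and put
$X_1=\{\Psi<R_1\}$. The kernel of $H_2(X_1,\Z)\to H_2(X,\Z)$ is finitely
generated. Each generator bounds a compact chain, so the whole kernel maps to zero
in $H_2(X_2,\Z)$, where $X_2=\{\Psi<R_2\}$ and $R_2>R_1$ is large.

By (b) and (C1), respectively (C2), there is a K\"ahler form $w$ on $X_2$ that
extends $dd^ch$, respectively, for which $M$ is isotropic. The periods of
$w|_{X_1}$ vanish on the above kernel. They therefore define a real-valued
homomorphism on the image of $H_2(X_1,\Z)$ in $H_2(X,\Z)$. Extend it to a class
$c\in H^2(X,\R)$. Then $[w|_{X_1}]=c|_{X_1}$, and Lemma~\ref{l.ext} gives a
K\"ahler form on $X$ that equals $w$ near $Q$.\qed

\section{Proof of Theorem~\ref{t.dich}(B) and Theorem~\ref{t.main}}

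In this section $X$ is Stein or projective, $n\ge2$, and $\omega$ is a K\"ahler
form on $X$. The \emph{area} of a map $u$ from an oriented surface to $X$ is
$\int u^*\omega$. We write $\overline\D$ for the closed unit disc and $S^1$ for
its boundary.

\subsection{The complex curve}

\begin{lemma}\label{l.curve}
Let $\sigma\in H_2(X,\Z)$ and $a>0$. There are a compact connected Riemann surface
$A$ with smooth connected boundary, a holomorphic immersion $F\colon A\to X$ of
area $a$, and a smooth map $u\colon\overline\D\to X$, such that:
\begin{enumerate}
\item[(a)] $F$ is injective on $\partial A$, and on all of $A$ if $n\ge3$;
\item[(b)] $u|_{S^1}$ parametrizes the oriented curve $F(\partial A)$, and the
cycle $F-u$ represents $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{A continuous model.} Represent $\sigma$ by a map $f\colon S\to X$, where $S$
is a closed connected oriented surface of positive genus. Give $S$ a compatible
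complex structure. Let $E_0\subset S$ be a bouquet of smooth loops whose
complement is an open disc. Let $\Delta$ be a small closed coordinate disc,
centred at the vertex, that meets $E_0$ in radii. The complement of
$E=E_0\cup\Delta$ is again an open disc.

Put $X_0=X$ if $X$ is Stein, and let $X_0$ be the complement of a smooth
hyperplane section if $X$ is projective. In both cases $X_0$ is Stein. There is a
holomorphic map $\Delta\to X_0$ of area greater than $a$: compose a small embedded
holomorphic disc with $\zeta\mapsto\zeta^k$ for large $k$. After a homotopy we may
assume that $f$ equals this map on $\Delta$. By general position we may also
assume that $f(E)\subset X_0$, since $X\setminus X_0$ has real codimension two or
is empty.

\emph{Holomorphic approximation.} Embed $X_0$ as a closed submanifold of some
$\C^m$. Let $\rho\colon W\to X_0$ be a holomorphic retraction from a neighbourhood
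of $X_0$~\cite{DoG}; we may assume that it is a submersion. Let $S'$ be $S$ with
one point outside $E$ removed. By (A1), $f|_E$ is a uniform limit of holomorphic
maps $g\colon S'\to\C^m$. For a close enough approximation $g$ and a small open
neighbourhood $O\Subset S'$ of $E$, the following hold.
\begin{enumerate}
\item[(1)] For $z\in\overline O$ we have $f(z)\in X_0$, and the segment from
$f(z)$ to $g(z)$ lies in $W$.
\item[(2)] The area of $\rho\circ g$ on $\Delta$ is greater than $a$.
\end{enumerate}
For (2), use the Cauchy estimates on a slightly smaller disc. Both properties
survive small holomorphic perturbations of $g$.

\emph{General position.} Let $\iota\colon S'\to\C^3$ be a holomorphic embedding,
and consider the maps $\rho\circ(g+\lambda\circ\iota)$ on $O$, where
$\lambda\colon\C^3\to\C^m$ is a small complex affine map. The values of
$\lambda\circ\iota$ at two distinct points can be prescribed freely, and so can
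its $1$-jet at one point. As $\rho$ is a submersion, the parametric
transversality theorem applies. It shows that for almost every $\lambda$ the
resulting map $F\colon O\to X$ is an immersion, and that the pairs $z\ne z'$ with
$F(z)=F(z')$ form a complex manifold of dimension $2-n$. Thus $F$ is injective if
$n\ge3$. If $n=2$, it has finitely many double points on each compact subset of
$O$, because it is locally injective. Fix such an $F$, with $\lambda$ so small
that (1) and (2) hold for $g+\lambda\circ\iota$.

\emph{Adjusting the area.} The compact set $S\setminus O$ lies in the interior of
a smooth closed disc $P_1\subset S\setminus E$. Identify $S\setminus E_0$ with
$\R^2$ by a diffeomorphism that takes $P_1$ to the unit disc. For $t\ge1$ let
$P_t$ be the closed disc of radius $t$, and put
$A_t=S\setminus\operatorname{int}P_t\subset O$. The area of $F|_{A_t}$ is
continuous in $t$. It exceeds $a$ at $t=1$, because $A_1\supset\Delta$. It tends
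to zero as $t\to\infty$, because $A_t$ decreases to the null set $E_0$. So it
equals $a$ for some $t>1$, and we put $A=A_t$. If $n=2$ and $\partial A$ contains
some of the finitely many double points of $F|_{A_1}$, we move $\partial A$
slightly off them and restore the area by moving another arc of $\partial A$. This
gives (a).

By (1), $F|_A$ is homotopic to $f|_A$. So it extends to a map $S\to X$ homotopic to
$f$, which we can take to be smooth on the closed disc complementary to $A$. Its
restriction to this disc, with the orientation reversed, is the map $u$.
\end{proof}

\subsection{Moving a loop}

Only the symplectic structure is used in this subsection. The first lemma is
standard; compare \cite[Appendix A]{BO}.

\begin{lemma}\label{l.ham}
Let $\gamma_t\colon S^1\to X$, $0\le t\le1$, be a smooth family of embeddings, and
let $I\subsetneq S^1$ be a closed arc. There is a compactly supported Hamiltonian
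isotopy $\phi_t$ with $\phi_t\circ\gamma_0=\gamma_t$ on $I$. If
\begin{equation}\label{e.flux}
\int_{S^1}\omega(\partial_t\gamma_t,\partial_s\gamma_t)\,ds=0\quad\text{for all }t,
\end{equation}
then the same holds with $I=S^1$.
\end{lemma}

\begin{proof}
In either case there are functions $g_t$ on $S^1$, smooth in $t$, with
$\partial_sg_t=\omega(\partial_t\gamma_t,\partial_s\gamma_t)$ on $I$. For short
vectors $\xi$ normal to $\gamma_t$ at $\gamma_t(s)$ put
\[
H_t\bigl(\exp_{\gamma_t(s)}\xi\bigr)=g_t(s)+\omega(\partial_t\gamma_t(s),\xi),
\]
and cut $H_t$ off away from the curve. At the points of $\gamma_t(I)$ we have
$dH_t=\omega(\partial_t\gamma_t,\cdot)$, on tangent and on normal vectors. So the
vector field $V_t$ defined by $\omega(V_t,\cdot)=dH_t$ equals $\partial_t\gamma_t$
there. Let $\phi_t$ be its flow.
\end{proof}

\begin{lemma}\label{l.loop}
Let $u_0,u_1\colon\overline\D\to X$ be smooth maps of equal area whose
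restrictions to $S^1$ are embeddings. Then there is a Hamiltonian diffeomorphism
$\phi$ such that $\phi\circ u_0$ agrees with $u_1$ on $S^1$ and is homotopic to
$u_1$ relative to $S^1$.
\end{lemma}

\begin{proof}
Since $X$ is connected, $u_0$ and $u_1$ are joined by a smooth family of maps
$u_t\colon\overline\D\to X$. Put $\gamma_t=u_t|_{S^1}$. The conditions
$\gamma_t(s)=\gamma_t(s')$ and $\partial_s\gamma_t(s)=0$ have codimension
$2n\ge4$, and they involve only three and two parameters. So after a small
perturbation all the $\gamma_t$ are embeddings.

Let $I$ be an arc and let $\psi_t$ be the isotopy given for it by
Lemma~\ref{l.ham}. We replace $u_t$ by $\psi_t^{-1}\circ u_t$; at the end, $\phi$
is to be replaced by $\psi_1\circ\phi$. This does not change the areas. Thus we
may assume that $\gamma_t=\gamma_0$ on $I$ for all $t$. We may also assume that
$u_t$ is independent of $t$ near $t=0$ and near $t=1$. Let $a(t)$ be the area of
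$u_t$. Then $a(t)=a(0)$ near both ends of $[0,1]$. We now make the area constant.

Around an interior point of $\gamma_0(I)$ choose Darboux coordinates, with
$\omega=\sum dx_j\wedge dy_j$, in which $\gamma_0(I)$ is the $x_1$-axis
\cite[Lecture 5]{We}. The compact set
$\bigcup_t\gamma_t(S^1\setminus\operatorname{int}I)$ does not contain this point.
So there is a coordinate ball that meets every $\gamma_t(S^1)$ exactly in the
$x_1$-axis. We use $s=x_1$ as the parameter there.

Fix a smooth function $\chi\not\equiv0$ of $s$ with $0\le\chi\le1$ and small
support. For $k\ge1$ and $b=(b_1,b_2)$, let $\gamma_t^b$ be the loop obtained from
$\gamma_t$ by replacing the axis by the graph
\[
x_2=b_1\chi(s)\cos ks,\qquad y_2=b_2\chi(s)\sin ks ,
\]
the remaining coordinates being zero. There is $\varepsilon>0$, independent of
$k$, such that for $|b_1|,|b_2|\le\varepsilon$ this graph stays in the ball. Then
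$\gamma_t^b$ is embedded. Let $u_t^b$ be the disc obtained by attaching to $u_t$
the linear homotopy from $\gamma_t$ to $\gamma_t^b$. By Stokes' theorem its area is
\[
a(t)+b_1b_2\int\chi\cos ks\,(\chi\sin ks)'\,ds=a(t)+\kappa\,b_1b_2,
\qquad \kappa=\frac k2\int\chi^2\,ds .
\]
Let $\eta\colon[0,1]\to[0,1]$ be smooth, zero at the endpoints, and equal to $1$
on the support of $a-a(0)$. Put
\[
b_1(t)=\varepsilon\eta(t),\qquad b_2(t)=\frac{a(0)-a(t)}{\varepsilon\kappa},
\]
with $k$ so large that $|b_2|\le\varepsilon$. Then $b(0)=b(1)=0$, and all the
discs $u_t^{b(t)}$ have area $a(0)$.

By Stokes' theorem again, the loops $\gamma_t^{b(t)}$ satisfy~\eqref{e.flux}.
Lemma~\ref{l.ham} gives a Hamiltonian isotopy with
$\phi_t\circ\gamma_0=\gamma_t^{b(t)}$. The discs
$\phi_1\circ\phi_t^{-1}\circ u_t^{b(t)}$ all have the boundary
$\phi_1\circ\gamma_0=\gamma_1$. Up to constant collars, they form a homotopy from
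$\phi_1\circ u_0$ to $u_1$. So we can take $\phi=\phi_1$.
\end{proof}

\subsection{The isotropic disc}

\begin{prop}\label{p.disc}
Let $\sigma\in H_2(X,\Z)$ satisfy $\langle\omega,\sigma\rangle>0$, and let
$B_0\subset X$ be a smoothly embedded closed isotropic $2$-disc. There are a
Hamiltonian diffeomorphism $\phi$ and a holomorphic immersion $F\colon A\to X$ as
in Lemma~\ref{l.curve} such that the following hold for $B=\phi(B_0)$.
\begin{enumerate}
\item[(a)] $F(\partial A)=\partial B$, and the cycle $F-B$ represents $\sigma$.
\item[(b)] If a holomorphic section $s$ of a line bundle $L$ has no zeros on $B$,
then $\langle c_1(L),\sigma\rangle\ge0$. The inequality is strict if $s$ has a
zero on $F(A)$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma~\ref{l.curve} with $a=\langle\omega,\sigma\rangle$. The disc $u$ then
has area $a-\langle\omega,\sigma\rangle=0$. A parametrization $u_0$ of $B_0$ also
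has area zero. Lemma~\ref{l.loop}, applied to $u_0$ and $u$, gives $\phi$
satisfying (a).

The maps $F$ and $\phi\circ u_0$ fit together to a continuous map $f$ from a
closed oriented surface $S\supset A$ to $X$, with $f_*[S]=\sigma$. The section
$f^*s$ of $f^*L$ has no zeros outside the interior of $A$. On the connected
surface $A$ it is holomorphic and not identically zero. So it has finitely many
zeros, all of positive index. The sum of these indices is
$\deg f^*L=\langle c_1(L),\sigma\rangle$, which proves (b).
\end{proof}

\subsection{Proof of Theorem~\ref{t.dich}(B)}
Choose $\sigma_0\in\cN(X)$ with $\langle\omega,\sigma_0\rangle>0$. Note that
$n\ge2$, since $\cN(X)=0$ for a Riemann surface. If $X$ is Stein, put
$\sigma=\sigma_0$. If $X$ is projective, let $C\subset X$ be the intersection of
$n-1$ general hyperplane sections, and put $\sigma=k\sigma_0-[C]$, with $k$ so
large that $\langle\omega,\sigma\rangle>0$.

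Let $M$ be isotropic with $\dim M\ge2$, and let $B_0$ be a closed $2$-disc in $M$.
Let $\phi$, $F$ and $B$ be given by Prop.~\ref{p.disc}. Let $Z$ be a hypersurface.
It is the zero set of a holomorphic section of the associated line bundle $L_Z$.
If $X$ is Stein, then $\langle c_1(L_Z),\sigma\rangle=0$. By
Prop.~\ref{p.disc}(b), if $Z$ misses $B$, then it misses $F(A)$. If $X$ is
projective, then
\[
\langle c_1(L_Z),\sigma\rangle=-\langle c_1(L_Z),[C]\rangle=-\deg Z<0,
\]
so $Z$ must meet $B$. In both cases
\[
F(A)\subset\widehat B_{\mathcal M(X)}\subset\widehat{\phi(M)}_{\mathcal M(X)} .
\]
The submanifold $\phi(M)$ is isotropic, hence totally real. So there is a point
$q\in F(A)\setminus\phi(M)$, and $\phi(M)$ is not meromorphically convex. This
proves (i), and (iii) for $B$.

For (ii), let $M$ be a Lagrangian torus, for instance a product of small circles
in a Darboux chart. Choose a chart on $M$ with range $\{|x|<4\}$, and take
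$B_0\subset\{|x|\le1\}$. Apply Lemma~\ref{l.ball} to $\Lambda=\phi(M)$, the
transported chart and $W=X\setminus\{q\}$. We obtain a ball $K\supset B$ with
$q\notin K$ such that $dd^ch$ has a K\"ahler extension cohomologous to $\omega$.
Since $q\in\widehat B_{\mathcal M(X)}\subset\widehat K_{\mathcal M(X)}$, this ball
is not meromorphically convex. In the projective case it meets every hypersurface,
because $B$ does.\qed

\subsection{Proof of Theorem~\ref{t.main} and Corollary~\ref{c.proj}}
Let $X$ be Stein. If (a) holds, then $\cN(X)$ is torsion by Lemma~\ref{l.free}, so
every K\"ahler form vanishes on it. Theorem~\ref{t.dich}(A) gives (b) and (d); the
equivalence inside (b) is (C1). Clearly (b) implies (c), and (d) implies (e).

If (a) fails, then by Lemma~\ref{l.free} some $\sigma_0\in\cN(X)$ has infinite
order. There is a class in $H^2(X,\R)$ with period $1$ on $\sigma_0$, and by (S1)
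it contains a K\"ahler form. For this form, Theorem~\ref{t.dich}(B)(ii) shows that
(c) fails, and (B)(i), applied to a Lagrangian torus, shows that (e) fails. This
proves Theorem~\ref{t.main}.

Let $X$ be projective. By Lemma~\ref{l.dual} with $\Gamma=H_2(X,\Z)$ and
$\Gamma_0=0$, a class vanishes on $\cN(X)$ exactly when it lies in the real span
of $\cH_X$. The K\"ahler cone is open in $H^{1,1}(X,\R)$. So it lies in this span
if and only if the Picard number equals $h^{1,1}(X)$. Corollary~\ref{c.proj} now
follows from Theorem~\ref{t.dich}; in statement (b), the Hodge extension is
provided by \cite[Thm 1.1]{BGS}, because the hypersurfaces in part (A) can be
taken ample.\qed

\begin{remark}
A Stein manifold in case (B) has dimension at least $3$, since $H_2$ of a Stein
surface is free by the Andreotti--Frankel theorem. So the complex curve in (B)(i)
is then embedded. Dimension $3$ occurs. As noted in~\cite{Sh},
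Hulek~\cite[Prop.~2]{Hu} constructed a Stein surface $Y$ for which $H_1(Y,\Z)$ is
not torsion and has no nonzero homomorphism to $\Z$. By the K\"unneth formula,
$H_1(Y,\Z)$ embeds in $H_2(Y\times\C^*,\Z)$, and its image lies in
$\cN(Y\times\C^*)$. Theorem~\ref{t.main} thus gives a complete proof that the
criteria fail on the threefold proposed in~\cite{Sh}.
\end{remark}

\begin{remark}
By the last statement of Prop.~\ref{p.rat}, a K\"ahler extension of $dd^ch$ on a
Stein manifold implies meromorphic convexity of $K$ if its periods vanish on the
elements of $\cN(X)$ carried by some neighbourhood of the holomorphically convex
hull of $K$. This contains the convexity statements, with respect to
hypersurfaces, of both Theorem~1 and Prop.~2 of~\cite{Sh}. The hull cannot be
replaced by $K$ itself, since the ball in Theorem~\ref{t.dich}(B)(ii) has
arbitrarily small contractible neighbourhoods.
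\end{remark}

\begin{remark}\label{r.co}
Let $X$ be Stein with $\Hom(H_2(X,\Z),\Z)\ne0$. By (S1) there are a Hodge form
$\omega$ and a class $\sigma$ with $\langle\omega,\sigma\rangle>0$. Apply
Prop.~\ref{p.disc} to a disc in a Lagrangian torus $M$. The torus $\phi(M)$ is
meromorphically convex by (C2). By Prop.~\ref{p.disc}(b) for the trivial bundle,
every holomorphic function on $X$ with a zero on $F(A)$ has a zero on $\phi(M)$.
So whenever the two hulls in Col\c{t}oiu's theorem~\cite{Co} differ for some
compact set, they differ for a Lagrangian torus.
\end{remark}

\end{document}
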